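\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\eqd{\stackrel{d}{=}}

\title[A short proof of the denseness of adapted processes]{A short proof of the denseness of adapted processes among causal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock and Lacker showed that a discrete-time process $X$ which is compatible with a process $Y$ can be approximated, jointly in law with $Y$, by $Y$-adapted processes having exactly the law of $X$, as long as $Y_1$ is nonatomic. We give a short and self-contained proof of this theorem in its full generality. We write $X$ as a non-anticipative function of independent fair bits, and then replace these bits one at a time by adapted ones, using Lyapunov's convexity theorem. The construction produces the correct marginal directly, and it needs no approximation of $Y$ and no theory of adapted topologies.
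\end{abstract}

\maketitle

\section{Introduction}

When the first marginal is nonatomic, every coupling of two laws on Polish spaces is a weak limit of Monge couplings with the same marginals \cite{Am03,Pr07}. The main result of Beiglb\"ock and Lacker \cite[Theorem 1.1]{BL} is the following version of this fact for stochastic processes. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Beiglb\"ock--Lacker] \label{th:main}
Let $\X$ and $\Y$ be Polish spaces, and let $X=(X_1,\ldots,X_N)$ and $Y=(Y_1,\ldots,Y_N)$ be random elements of $\X^N$ and $\Y^N$, where $Y_1$ has a nonatomic law. Put $\F_n=\sigma(Y_1,\ldots,Y_n)$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $X$ is \emph{compatible} with $Y$: for every $n$, the vector $(X_1,\ldots,X_n)$ and the process $Y$ are conditionally independent given $\F_n$.
\item There are $(\F_n)$-adapted processes $X^k$ with $(Y,X^k)\Rightarrow(Y,X)$ as $k\to\infty$.
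\item There are $(\F_n)$-adapted processes $X^k$ with $(Y,X^k)\Rightarrow(Y,X)$ as $k\to\infty$ and $X^k\eqd X$ for every $k$.
\end{enumerate}
\end{theorem}

In the language of optimal transport, the causal couplings of two given marginals form the closure of the adapted Monge couplings of those marginals.

The difficulty lies in the requirement $X^k\eqd X$. Lyapunov's theorem removes randomization while preserving finitely many expectations, but prescribing a law imposes infinitely many. One might discretize $X$, find an adapted copy of the coarse process, and then sample the fine details from their conditional law given the coarse path. This gives the right law but need not give an adapted process, because the coarse value of $X_2$ may carry information about the fine details of $X_1$.

This obstacle disappears if $X_1,\ldots,X_N$ are independent and uniform. The fine binary digits are then independent of all the coarse ones, so they can be drawn in advance, at time $1$. Our observation is that the general case reduces to this one: $X$ is a non-anticipative function of independent uniforms, and these can be chosen compatible with $Y$. The irregularity of that function does no harm, because the law of its argument never changes.

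\subsection{Earlier proofs}
The approximation in (ii) goes back to work of Carmona, Delarue and Lacker on mean field games \cite{CDL16,CDL17}. To our knowledge, the only previous proof of (iii) in this generality is that of \cite[Section 4]{BL}. It first treats the case where the initial value of $Y$ is independent of the later values, and then finite mixtures of this case. Next it handles finite state spaces, by perturbing the transition probabilities of $Y$ and repairing the resulting error in the marginals. Finally it approximates $Y$ in the bicausal Wasserstein distance, using dynamic programming and the equality of adapted topologies proved in \cite{BBBE}. We use none of these reductions, but we keep from \cite{BL} the idea of extracting auxiliary randomness from the initial value of $Y$. Our proof of the easy implication (ii)$\Rightarrow$(i) is essentially theirs. The continuous-time results of \cite{BL} are not discussed here.

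Beiglb\"ock, Pammer and Schrott \cite{BPS} prove a bicausal analogue by a different method. They need the successive conditional laws of both processes to be nonatomic, so their result does not cover Theorem \ref{th:main}.

\subsection{Purification and the Rosenblatt transform}
Both of our tools are classical; what we contribute is the way they are combined. The use of Lyapunov's theorem \cite{Ly40} to remove randomization is due to Dvoretzky, Wald and Wolfowitz \cite{DWW}, who also treated sequential decision problems. Proposition \ref{pr:finite} is a result of this kind, as are the theorems of Feinberg and Piunovskiy \cite{FP} on Markov decision processes. The passage to independent uniforms is Rosenblatt's transform \cite{Ro52}, in the randomized form described by R\"uschendorf \cite{Ru09}. Representations of processes by independent uniforms are familiar in adapted transport; see for instance \cite{BBLZ,BPfS}.

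\subsection{Organization of the paper}
Section \ref{se:static} recalls two static lemmas, with proofs. Section \ref{se:finite} shows how to make finitely many bits adapted, and Section \ref{se:main} proves Theorem \ref{th:main}. We take for granted only textbook facts, chiefly the Borel isomorphism theorem, regular conditional distributions, and the theorems of Krein--Milman and Prokhorov.

\subsection*{Notation}
Throughout, $Y$ and the (uncompleted) filtration $(\F_n)$ are as in Theorem \ref{th:main}, and $\nu$ is the law of $Y$. We write $X_{\le n}=(X_1,\ldots,X_n)$ and $X_{<n}=X_{\le n-1}$, and likewise for other sequences. \emph{Uniform} means uniformly distributed on $(0,1)$. A \emph{bit} is a $\{0,1\}$-valued random variable, and it is \emph{fair} if its mean is $1/2$. By the usual characterization of conditional independence, $X$ is compatible with $Y$ if and only if
\begin{equation} \label{eq:compatible}
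\E[f(X_{\le n})\,|\,Y] \text{ has an $\F_n$-measurable version, for all $n$ and all bounded Borel $f$.}
\end{equation}

\section{The static case} \label{se:static}

The first lemma is a form of Lyapunov's theorem, and the proof is that of Lindenstrauss \cite{Li66}. It is the only place where the nonatomicity of $Y_1$ enters. Note that $H$ need not be $\G$-measurable.

\begin{lemma} \label{le:lyapunov}
Let $\G\supset\F_1$ be a $\sigma$-field of events, $p$ a $\G$-measurable random variable with values in $[0,1]$, and $H$ a bounded random vector in $\R^d$. Then there is a $\G$-measurable bit $b$ with $\E[Hb]=\E[Hp]$.
\end{lemma}
\begin{proof}
The set $K=\{q\in L^2(\G): 0\le q\le 1,\ \E[Hq]=\E[Hp]\}$ is nonempty, convex and weakly compact, so it has an extreme point $q$. Suppose that $A=\{\epsilon\le q\le 1-\epsilon\}$ has positive probability for some $\epsilon>0$. Since the measure $\PP(A\cap\{Y_1\in\cdot\})$ is nonatomic, $A$ splits into sets $A_0,\ldots,A_d\in\G$ of positive probability. The $d+1$ vectors $\E[H1_{A_i}]$ are linearly dependent, so $\sum_i c_i\E[H1_{A_i}]=0$ for some $c_i\in[-\epsilon,\epsilon]$, not all zero. Then $q\pm\sum_i c_i1_{A_i}\in K$, a contradiction. Hence $q\in\{0,1\}$ a.s., and we take $b=1_{\{q=1\}}$.
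\end{proof}

The second lemma is the distributional transform \cite[Proposition 2.1]{Ru09}.

\begin{lemma} \label{le:transform}
Let $T$ be a real random variable with distribution function $F$ and quantile function $Q(u)=\inf\{t:F(t)\ge u\}$, and let $W$ be an independent uniform. Then $U=(1-W)F(T-)+WF(T)$ is uniform, and $T=Q(U)$ a.s.
\end{lemma}
\begin{proof}
Let $V$ be uniform. Then $Q(V)\eqd T$ and $F(Q(V)-)\le V\le F(Q(V))$. If $F$ jumps at $t$, then $\{Q=t\}$ is an interval with endpoints $F(t-)$ and $F(t)$. So, given $Q(V)=t$, the variable $V$ is uniformly distributed on the possibly degenerate interval $[F(t-),F(t)]$. This says that $(Q(V),V)\eqd(T,U)$.
\end{proof}

\section{Discrete time, with finitely many constraints} \label{se:finite}

Applying Lemma \ref{le:lyapunov} once for each bit gives its dynamic version.

\begin{proposition} \label{pr:finite}
Let $\F_1\subset\G_1\subset\cdots\subset\G_m\subset\sigma(Y)$ be $\sigma$-fields, and let $Z=(Z_1,\ldots,Z_m)$ be bits such that $\PP(Z_{\le i}=z\,|\,Y)$ has a $\G_i$-measurable version for all $i$ and $z\in\{0,1\}^i$. For every bounded $\sigma(Y)$-measurable random vector $H$, there are bits $Z'=(Z'_1,\ldots,Z'_m)$ such that each $Z'_i$ is $\G_i$-measurable and
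\[
\E[H1_{\{Z'=z\}}]=\E[H1_{\{Z=z\}}],\qquad z\in\{0,1\}^m.
\]
\end{proposition}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $s\in\{0,1\}^{m-1}$, choose a $\G_m$-measurable, $[0,1]$-valued version of
\[
p_s=\frac{\PP(Z=(s,1)\,|\,Y)}{\PP(Z=(s,0)\,|\,Y)+\PP(Z=(s,1)\,|\,Y)},\qquad 0/0:=0.
\]
Obtain $Z'_{<m}$ from the induction hypothesis, applied to the longer vector $(H,(Hp_s)_s)$. Then obtain $Z'_m$ from Lemma \ref{le:lyapunov}, applied to $\G_m$, to $p=\sum_s p_s1_{\{Z'_{<m}=s\}}$, and to the vector $(H1_{\{Z'_{<m}=s\}})_s$. For each $s$,
\[
\E[H1_{\{Z'=(s,1)\}}]=\E[Hp_s1_{\{Z'_{<m}=s\}}]=\E[Hp_s1_{\{Z_{<m}=s\}}]=\E[H1_{\{Z=(s,1)\}}],
\]
by the choice of $Z'_m$, by the choice of $Z'_{<m}$, and by conditioning on $Y$, respectively. Subtracting this from $\E[H1_{\{Z'_{<m}=s\}}]=\E[H1_{\{Z_{<m}=s\}}]$ gives the claim for $z=(s,0)$.
\end{proof}

\section{Discrete time, with both marginals fixed} \label{se:main}

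We now prove Theorem \ref{th:main}. In Steps 1--4 we assume (i) and deduce (iii).

\subsection{Step 1: Reduction to fair bits}

\begin{lemma} \label{le:bits}
On an extension of the probability space there is an array $B=(B_{n,j})_{1\le n\le N,\,j\ge1}$ of independent fair bits, with rows $B_n=(B_{n,j})_{j\ge1}$, such that the process $(B_1,\ldots,B_N)$ is compatible with $Y$ and $X_n=g_n(B_{\le n})$ a.s.\ for some $\X$-valued Borel functions $g_n$.
\end{lemma}
\begin{proof}
The statement involves only the Borel structure of $\X$, so we may assume that $\X$ is a Borel subset of $\R$. Let $F_n(\cdot\,|\,X_{<n})$ be a regular conditional distribution function of $X_n$ given $X_{<n}$, with quantile function $Q_n(\cdot\,|\,X_{<n})$. Take independent uniforms $W=(W_1,\ldots,W_N)$, independent of $(X,Y)$, and set
\[
U_n=(1-W_n)F_n(X_n-\,|\,X_{<n})+W_nF_n(X_n\,|\,X_{<n}).
\]
Apply Lemma \ref{le:transform} conditionally on $(X_{<n},W_{<n})$. It shows that $U_n$ is uniform and independent of $(X_{<n},W_{<n})$, hence of $U_{<n}$, and that $X_n=Q_n(U_n\,|\,X_{<n})$ a.s. Let $B_n$ be the sequence of binary digits of $U_n$. Then $B$ consists of independent fair bits, and by induction $X_n$ is a.s.\ equal to a Borel function $g_n(B_{\le n})$. We redefine $g_n$ to be a fixed point of $\X$ wherever its value is not in $\X$.

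Finally, a bounded Borel function of $B_{\le n}$ has the form $f(X_{\le n},W)$. With $\bar f(x)=\E[f(x,W)]$ we have $\E[f(X_{\le n},W)\,|\,Y]=\E[\bar f(X_{\le n})\,|\,Y]$, which has an $\F_n$-measurable version by \eqref{eq:compatible}.
\end{proof}

Let $\beta$ be the law of $B$, and write $g(B)=(g_n(B_{\le n}))_{n=1}^N$. Fix bounded Borel functions $\varphi_1=1,\varphi_2,\varphi_3,\ldots$ which are dense in the separable space $L^2(\nu)$. For each $k$, the next two steps build an adapted array $B^k$ with law $\beta$.

\subsection{Step 2: The first $k$ columns}
List the bits $B_{n,j}$ with $j\le k$ row by row as $Z_1,\ldots,Z_{Nk}$, and put $\G_i=\F_n$ when $Z_i$ lies in row $n$. In that case $Z_{\le i}$ is a function of $B_{\le n}$, so Proposition \ref{pr:finite} applies, by the compatibility of $B$. Taking $H=(\varphi_1(Y),\ldots,\varphi_k(Y))$, we obtain $\F_n$-measurable bits $B^k_{n,j}$, $j\le k$, such that
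\begin{equation} \label{eq:match}
\E[\varphi_i(Y)\psi(B^k)]=\E[\varphi_i(Y)\psi(B)]
\end{equation}
whenever $i\le k$ and $\psi$ depends only on the first $k$ columns. Since $\varphi_1=1$, these $Nk$ bits are independent and fair.

\subsection{Step 3: The remaining columns}
Enumerate the pairs $(n,j)$ with $j>k$ in a single sequence, and define the entries $B^k_{n,j}$ in that order. At each stage, let $S$ be the finite vector of all entries defined so far, including those of Step 2. Lemma \ref{le:lyapunov}, with $\G=\F_1$, $p=1/2$ and $H=(1_{\{S=s\}})_s$, gives an $\F_1$-measurable fair bit independent of $S$. Take it as the next entry.

The completed array $B^k$ has law $\beta$, and its $n$th row is $\F_n$-measurable. Therefore
\[
X^k:=g(B^k)\quad\text{is adapted, and}\quad X^k\eqd g(B)\eqd X.
\]
Being a Borel function of $Y$, the process $X^k$ is defined on the original probability space.

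\subsection{Step 4: Convergence}
Since $B^k$ and $B$ both have law $\beta$, the bilinear forms
\[
\Delta_k(\varphi,\psi)=\E\big[\varphi(Y)\big(\psi(B^k)-\psi(B)\big)\big]
\]
satisfy $|\Delta_k(\varphi,\psi)|\le 2\|\varphi\|_{L^2(\nu)}\|\psi\|_{L^2(\beta)}$. By \eqref{eq:match}, $\Delta_k(\varphi_i,\psi)=0$ for all large $k$ if $\psi$ depends on finitely many entries. Such $\psi$ are dense in $L^2(\beta)$, and the $\varphi_i$ are dense in $L^2(\nu)$. Hence $\Delta_k(\varphi,\psi)\to0$ for all $\varphi\in L^2(\nu)$ and $\psi\in L^2(\beta)$. Choosing $\psi=f\circ g$ gives
\[
\E[\varphi(Y)f(X^k)]\to\E[\varphi(Y)f(X)]
\]
for all bounded Borel $\varphi$ on $\Y^N$ and $f$ on $\X^N$. The laws of $(Y,X^k)$ have fixed marginals and are therefore tight. Every subsequential limit agrees with the law of $(Y,X)$ on products of bounded continuous functions, and so equals it. Thus $(Y,X^k)\Rightarrow(Y,X)$, which proves (iii).

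\subsection{The converse}
Trivially (iii) implies (ii). Assume (ii), and fix $n$ and a bounded continuous function $f$ on $\X^n$. Then $\E[\varphi(Y)f(X^k_{\le n})]\to\E[\varphi(Y)f(X_{\le n})]$ for bounded continuous $\varphi$, and by density for all $\varphi\in L^2(\nu)$. In other words, $f(X^k_{\le n})\to\E[f(X_{\le n})\,|\,Y]$ weakly in $L^2(\F_N)$. The subspace $L^2(\F_n)$ is weakly closed and contains each $f(X^k_{\le n})$, so it contains the limit. This proves \eqref{eq:compatible} for bounded continuous $f$. These functions are dense in $L^2$ of the law of $X_{\le n}$, so \eqref{eq:compatible} holds in general. This gives (i) and completes the proof of Theorem \ref{th:main}. \qed

\begin{remark}
The theorem also holds for $N=\infty$, with product topologies on the path spaces and $\F_\infty=\sigma(Y)$. The only change is that Step 2 treats the entries with $n\le k$ and $j\le k$, and Step 3 treats all the others.
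\end{remark}

\end{document}
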